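\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Restricted isometry via nested lattices]{Restricted Isometry for Bounded Fourier Ratio via Nested Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Burstein, Iosevich, and Krause proved that, at fixed distortion, a random set of
\[
 O\Big(r\log\frac{2en}{r}\log(2r)\Big)
\]
points of $\mathbb Z_n$ preserves the energy of all functions with $\|\widehat f\|_1\le\sqrt r\|\widehat f\|_2$, and that the same is true for every flat orthogonal transform. We give a short, self-contained proof of their theorem, including complex matrices, polynomial failure probability, and samples of prescribed size.

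At each dyadic scale we approximate a signal by maximizing one penalized function over a lattice. Comparison with the neighboring lattice points shows that the approximation is accurate, and the penalties telescope because the lattices are nested. One exponential moment then gives the sampling estimate. With no further work, the dependence on the distortion is $\varepsilon^{-2}\log\frac{2}{\varepsilon}$. The original paper proves $\varepsilon^{-5}$ and states the better dependence without proof.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

This paper concerns the number of random values needed to estimate the energy of every function with a concentrated spectrum. Let $n\ge2$, and for a nonzero $f:\mathbb Z_n\to\mathbb C$ write
\begin{equation}\label{eq:fourier}
 \widehat f(\xi):=\frac{1}{\sqrt n}\sum_{x\in\mathbb Z_n}f(x)e^{-\frac{2\pi\mathrm ix\xi}{n}},
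 \qquad
 \operatorname{FR}(f):=\frac{\|\widehat f\|_1}{\|\widehat f\|_2},
\end{equation}
with norms taken against counting measure. The Fourier ratio $\operatorname{FR}(f)$ is at most $\sqrt r$ when $f$ has at most $r$ frequencies, and it can be small even when no coefficient vanishes; see \cite{BIN} for its role in recovery. The difficulty is that a single sample has to serve all functions of small ratio at once.

\subsection{The sampling theorem and earlier bounds}

For $1\le r\le n$, put
\begin{equation}\label{eq:logarithm}
 L=L_{n,r}:=\log\frac{2en}{r}.
\end{equation}
By a \emph{random sample of size $m$} from an $n$-element set we mean either of two things: a subset containing each point independently with probability $\frac mn$, or, for integer $m$, a uniformly distributed $m$-element subset. The following result is due to Burstein--Iosevich--Krause \cite[Theorem 1.1]{BIK}.

\begin{theorem}[Sampling functions of bounded Fourier ratio]\label{thm:fourier}
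Let $0<\varepsilon<\frac14$ and $A_0>0$, and let $S\subseteq\mathbb Z_n$ be a random sample of size $m$, where
\begin{equation}\label{eq:fixed-count}
 C_{\varepsilon,A_0}\,rL_{n,r}\log(2r)\le m\le n.
\end{equation}
Outside an event of probability at most $n^{-A_0}$, every $f$ with $\operatorname{FR}(f)^2\le r$ satisfies
\begin{equation}\label{eq:fourier-energy}
 (1-\varepsilon)\|f\|_2^2\le\frac nm\sum_{x\in S}|f(x)|^2\le(1+\varepsilon)\|f\|_2^2.
\end{equation}
\end{theorem}

For functions with at most $r$ frequencies, \eqref{eq:fourier-energy} is the restricted isometry property of a subsampled Fourier matrix, studied by Cand\`es--Tao \cite{CandesTao} and Rudelson--Vershynin \cite{RV}. For fixed $\varepsilon$, Bourgain \cite{Bourgain} showed that $O(r\log r(\log n)^2)$ samples suffice, and Haviv--Regev \cite{HavivRegev} lowered this to $O(r(\log r)^2\log n)$. For Walsh matrices, B\l asiok--Lopatto--Luh--Marcinek--Rao \cite{BLLMR} showed that the order in \eqref{eq:fixed-count} is necessary when $r$ is not too close to $1$ or $n$.

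\subsection{The matrix formulation}

The proof uses no group structure. It applies to any matrix with
\begin{equation}\label{eq:matrix}
 H\in\mathbb C^{n\times n},\qquad H^*H=nI,\qquad |H_{ik}|\le1.
\end{equation}
We write $H_S$ for the submatrix formed by the rows in $S\subseteq[n]:=\{1,\ldots,n\}$.

\begin{theorem}[Sampling the rows of a flat transform]\label{thm:main}
Let $H$ satisfy \eqref{eq:matrix}, let $0<\varepsilon<\frac14$ and $A_0>0$, and let $S\subseteq[n]$ be a random sample of size $m$, where
\begin{equation}\label{eq:count}
 C_{A_0}\,\varepsilon^{-2}\log\frac2\varepsilon\cdot rL_{n,r}\log\frac{2r}{\varepsilon}\le m\le n.
\end{equation}
Outside an event of probability at most $n^{-A_0}$, every $y\in\mathbb C^n$ with $\|y\|_1\le\sqrt r\|y\|_2$ satisfies
\begin{equation}\label{eq:energy}
 (1-\varepsilon)\|y\|_2^2\le\frac1m\|H_Sy\|_2^2\le(1+\varepsilon)\|y\|_2^2.
\end{equation}
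In particular, $m^{-\frac12}H_S$ is then a restricted isometry of order $r$ with constant $\varepsilon$.
\end{theorem}

For fixed $\varepsilon$, condition \eqref{eq:count} reduces to \eqref{eq:fixed-count}, and $\varepsilon^{-2}\log\frac2\varepsilon\le\varepsilon^{-5}$. Thus Theorem~\ref{thm:main} contains both Theorem 1.4 and Theorem 1.6 of \cite{BIK}. It also gives the dependence on $\varepsilon$ announced without proof in \cite[Remark 1.7]{BIK}. What is new here is the proof.

\subsection{Nested lattices and the role of the penalty}

The argument of \cite{BIK} runs an online predictor through threshold comparisons on a fine geometric grid and records its mistakes. A decoder rebuilds level sets from the records, the records are counted profile by profile, and the resulting two-sample inequality is closed by a choice of witness and an absorption lemma. Complex matrices and explicit distortion each require a further pass through the argument.

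We replace the predictor, the records, and the decoder by one definition. Given a vector $x$ of measurements, we maximize
\begin{equation}\label{eq:overview}
 \langle\lambda,x\rangle-\psi(\lambda)-2^{-j}\sum_l|\lambda_l|
 \qquad\text{over }\lambda\in2^{-j}\mathbb Z^{2M},
\end{equation}
where $M$ is the number of measurements and $\psi$ is the logarithmic moment generating function of a random column. A step to a neighboring lattice point cannot improve a maximizer $\lambda$, and this forces $\nabla\psi(\lambda)$ to lie within $O(2^{-j})$ of $x$ in every coordinate. The same $\lambda$ is admissible at scale $j+1$ with half the penalty, so the penalties at all scales add up to $O(L)$. The counting then reduces to summing a geometric series over $\mathbb Z$. On the probabilistic side, we subtract a small multiple of the energy from the start, after which Jensen's inequality does the work of the witness and the absorption lemma.

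Several ideas come from earlier work. From \cite{BIK} we keep the strategy of paying for all scales from one budget of size $L$, with squared scales as weights, which originates in \cite{BIKLambda}. We also keep the use of the symmetric difference of two samples, and the conditioning on cardinality. The function $\psi$ is dual to the relative entropy used there, and four complex phases are used in the same way in \cite{BIKOnline}. Choosing approximations by penalized optimization, so that the optimal values telescope, is the principle of van Handel's interpolation method \cite{vH1,vH2}; we apply it in the dual variable and on a lattice, so that the optimizers can be counted directly. At a single scale, Proposition~\ref{prop:lattice} is a covering estimate of the kind Zhang \cite{Zhang} obtained from online learning. Telescoping sums of squared approximations appear in \cite{HavivRegev}, and the subtraction of a quadratic term is the offset device of Liang--Rakhlin--Sridharan \cite{LRS}. No result from these papers is assumed.

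\subsection{Organization and notation}

The deterministic approximation is constructed in \S\ref{sec:lattice} and the exponential moment is estimated in \S\ref{sec:probability}. Both theorems are deduced in \S\ref{sec:proof}. An extension to bounded orthonormal systems, which the main proof does not use, is recorded in \S\ref{sec:complements}.

Logarithms are natural unless a base is shown, $t_+:=\max\{t,0\}$, and $X\lesssim Y$ means $X\le CY$ for an absolute constant $C$. By homogeneity, it is enough to prove \eqref{eq:energy} on the set of \emph{targets}
\begin{equation}\label{eq:targets}
 \mathcal T:=\Big\{y\in\mathbb C^n:\ \|y\|_1\le1,\ \|y\|_2^2=\frac1r\Big\}.
\end{equation}

\section{Lattice approximation and penalized maximization}
\label{sec:lattice}

In this section $B\in\mathbb C^{M\times n}$ is any matrix whose entries have modulus at most one. We identify $\mathbb C^M$ with $\mathbb R^{2M}$, with inner product $\langle\lambda,x\rangle=\operatorname{Re}\sum_i\lambda_i\overline{x_i}$. A subscript $i\in[M]$ always selects a complex coordinate. The \emph{length} $\ell(u)$ of $u\in\mathbb Z^{2M}$ is the sum of the absolute values of its $2M$ integer coordinates.

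\subsection{The potential}

Let $V$ be a uniformly random column of $B$, multiplied by an independent uniform element $\omega$ of $\{\pm1\pm\mathrm i\}$, and define
\begin{equation}\label{eq:potential}
 \psi(\lambda):=\log\mathbb Ee^{\langle\lambda,V\rangle}\qquad(\lambda\in\mathbb R^{2M}).
\end{equation}
Clearly $\psi(0)=0$. Since $\mathbb EV=0$, we also have $\nabla\psi(0)=0$ and, by Jensen's inequality, $\psi\ge0$.

\begin{lemma}[Two bounds for the potential]\label{lem:potential}
Let $\lambda\in\mathbb R^{2M}$. If $v\in\mathbb Z^{2M}$ has length one and $s\in\mathbb R$, then
\begin{equation}\label{eq:smooth}
 \psi(\lambda+sv)\le\psi(\lambda)+s\langle v,\nabla\psi(\lambda)\rangle+s^2.
\end{equation}
If $y\in\mathcal T$, then
\begin{equation}\label{eq:dual}
 \langle\lambda,By\rangle-\psi(\lambda)\le2L.
\end{equation}
\end{lemma}

\begin{proof}
The second derivative of $s\mapsto\psi(\lambda+sv)$ is the variance of $\langle v,V\rangle$ under a tilted law. It is at most $2$ because $|\langle v,V\rangle|\le\sqrt2$, and Taylor's formula gives \eqref{eq:smooth}.

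For \eqref{eq:dual}, put $\zeta:=B^*\lambda$ and $b:=\psi(\lambda)+\log\frac{4n}{r}\ge0$. For each $k$, one of the four values of $\omega$ satisfies $\operatorname{Re}(\overline\omega\zeta_k)\ge|\zeta_k|$. Since $t_+^2\le e^t$, it follows that
\[
 \sum_k(|\zeta_k|-b)_+^2\le e^{-b}\sum_{k,\omega}e^{\operatorname{Re}(\overline\omega\zeta_k)}=4ne^{\psi(\lambda)-b}=r.
\]
Using $|\zeta_k|\le b+(|\zeta_k|-b)_+$ and Cauchy--Schwarz, we obtain
\[
 \langle\lambda,By\rangle\le\sum_k|\zeta_k||y_k|\le b\|y\|_1+\sqrt r\|y\|_2\le b+1\le\psi(\lambda)+2L.\qedhere
\]
\end{proof}

\subsection{The maximizers and their total length}

The next proposition is the heart of the proof. Its accuracy statement comes from \eqref{eq:smooth}, and its length bound comes from \eqref{eq:dual}.

\begin{proposition}[Approximation on nested lattices]\label{prop:lattice}
Let $y\in\mathcal T$ and $x:=By$. There are $u_0,u_1,\ldots\in\mathbb Z^{2M}$ such that
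\begin{equation}\label{eq:accuracy}
 \big|x_i-\nabla\psi(2^{-j}u_j)_i\big|\le3\cdot2^{-j}\qquad(i\in[M],\ j\ge0)
\end{equation}
and
\begin{equation}\label{eq:budget}
 \sum_{j\ge0}4^{-j}\ell(u_j)\le4L.
\end{equation}
\end{proposition}

\begin{proof}
As in \eqref{eq:overview}, let
\[
 F_j(u):=\langle2^{-j}u,x\rangle-\psi(2^{-j}u)-4^{-j}\ell(u)\qquad(u\in\mathbb Z^{2M}).
\]
We have $F_j(0)=0$, and $F_j(u)\le2L-4^{-j}\ell(u)$ by \eqref{eq:dual}. Hence $F_j$ has a maximizer $u_j$, and $0\le F_j(u_j)\le2L$.

If $\ell(v)=1$, then maximality and \eqref{eq:smooth} give
\[
 0\ge F_j(u_j+v)-F_j(u_j)\ge2^{-j}\big\langle v,x-\nabla\psi(2^{-j}u_j)\big\rangle-2\cdot4^{-j}.
\]
So all $2M$ real coordinates of $x-\nabla\psi(2^{-j}u_j)$ are at most $2\cdot2^{-j}$ in absolute value. This proves \eqref{eq:accuracy}, since $2\sqrt2\le3$.

Maximality at the next scale gives
\[
 F_{j+1}(u_{j+1})\ge F_{j+1}(2u_j)=F_j(u_j)+\tfrac12\,4^{-j}\ell(u_j),
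\]
and summing over $j$ proves \eqref{eq:budget}.
\end{proof}

\subsection{From amplitudes to energies}

Before squaring the approximations we shrink them, so that a coordinate contributes nothing at scales larger than its own size. Define $g_j:\mathbb Z^{2M}\to\mathbb R^M$ by
\begin{equation}\label{eq:shrink}
 g_j(u)_i:=\big(|\nabla\psi(2^{-j}u)_i|-4\cdot2^{-j}\big)_+^2.
\end{equation}
These maps do not depend on the target, and $g_j(0)=0$.

\begin{lemma}[Increments of the energy]\label{lem:increments}
With $x$ and $u_j$ as in Proposition~\ref{prop:lattice}, the vectors $d_j:=g_j(u_j)-g_{j-1}(u_{j-1})$, $j\ge1$, satisfy
\begin{equation}\label{eq:increments}
 \sum_{j\ge1}d_{j,i}=|x_i|^2,\qquad
 |d_{j,i}|\le28\cdot2^{-j}|x_i|\,1_{\{2^{-j}<|x_i|\}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $a:=|x_i|\le\|y\|_1\le1$. By \eqref{eq:accuracy},
\[
 a^2-14\cdot2^{-j}a\le(a-7\cdot2^{-j})_+^2\le g_j(u_j)_i\le(a-2^{-j})_+^2\le a^2.
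\]
Thus $g_j(u_j)_i$ vanishes whenever $2^{-j}\ge a$, in particular for $j=0$, and it tends to $a^2$ as $j\to\infty$. Both terms of $d_{j,i}$ lie in $[a^2-28\cdot2^{-j}a,\,a^2]$, and \eqref{eq:increments} follows.
\end{proof}

\section{Probability preliminaries}
\label{sec:probability}

We now turn the length bound \eqref{eq:budget} into an exponential moment, first for random signs and then for Bernoulli selectors. Throughout this section the parameters $\gamma,\theta,\eta$ satisfy
\begin{equation}\label{eq:parameters}
 0<\gamma\le\frac1{10},\qquad0<\theta\le\frac12,\qquad\eta\ge C_0\theta\log\frac1\theta,
\end{equation}
where $C_0$ is the absolute constant in \eqref{eq:cosh} below. The only counting we need is
\begin{equation}\label{eq:lattice-sum}
 \sum_{u,u'\in\mathbb Z^{2M}}\gamma^{\ell(u)+\ell(u')}=\Big(\frac{1+\gamma}{1-\gamma}\Big)^{4M}\le(1+13\gamma)^M.
\end{equation}
The inequality holds because $\big(\frac{1+\gamma}{1-\gamma}\big)^4$ is convex, equals $1$ at $0$, and is less than $2.3$ at $\frac1{10}$.

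\subsection{Random signs}

\begin{proposition}[An exponential moment for signed energies]\label{prop:signs}
Let $B\in\mathbb C^{M\times n}$ have entries of modulus at most one, and let $\sigma_1,\ldots,\sigma_M$ be independent uniform signs. Then
\begin{equation}\label{eq:signs}
 \mathbb E\sup_{y\in\mathcal T}\exp\Big(\theta\sum_{i=1}^M(\sigma_i-\eta)|(By)_i|^2\Big)\le\gamma^{-15L}(1+13\gamma)^M.
\end{equation}
\end{proposition}

\begin{proof}
For fixed $h\in\mathbb R^M$, the random variable $\Pi(h):=\prod_i\frac{e^{\sigma_ih_i}}{\cosh h_i}$ is positive and has mean one. For $j\ge1$ put $p_j:=3\cdot4^{-j}$, so that $\sum_{j\ge1}p_j=1$, and define
\[
 W_j:=\sum_{u,u'\in\mathbb Z^{2M}}\gamma^{\ell(u)+\ell(u')}\,\Pi\Big(\frac{\theta}{p_j}\big(g_j(u)-g_{j-1}(u')\big)\Big).
\]
These variables do not depend on a target. The term $u=u'=0$ shows that $W_j\ge1$, and \eqref{eq:lattice-sum} gives $\mathbb EW_j\le(1+13\gamma)^M$.

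Now take any $y\in\mathcal T$, with $x,u_j,d_j$ as in Lemma~\ref{lem:increments}. Bound $W_j$ from below by its term $(u,u')=(u_j,u_{j-1})$, take logarithms, and multiply by $p_j$:
\begin{equation}\label{eq:one-scale}
 \theta\sum_i\sigma_id_{j,i}\le p_j\log W_j+p_j\big(\ell(u_j)+\ell(u_{j-1})\big)\log\frac1\gamma+\sum_ip_j\log\cosh\frac{\theta d_{j,i}}{p_j}.
\end{equation}
We sum over $j\ge1$, noting that every term on the right is nonnegative. By \eqref{eq:increments}, the left sides add up to $\theta\sum_i\sigma_i|x_i|^2$. By concavity, the first terms on the right add up to at most $\log\sum_jp_jW_j$. By \eqref{eq:budget}, the second terms add up to at most $(3+\frac34)\,4L\log\frac1\gamma=15L\log\frac1\gamma$.

For the third terms, fix $i$ and put $a:=|x_i|$. From $\log\cosh t\le\min\{t^2,|t|\}$ and \eqref{eq:increments},
\[
 \sum_{j\ge1}p_j\log\cosh\frac{\theta d_{j,i}}{p_j}\lesssim\sum_{j:\,2^{-j}<a}\min\{\theta^2a^2,\ \theta2^{-j}a\}.
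\]
At most $1+\log_2\frac1\theta$ indices satisfy $\theta a<2^{-j}<a$, and the indices with $2^{-j}\le\theta a$ contribute at most $2\theta^2a^2$ in total. Hence, for an absolute constant $C_0$,
\begin{equation}\label{eq:cosh}
 \sum_{j\ge1}p_j\log\cosh\frac{\theta d_{j,i}}{p_j}\le C_0\theta^2\log\frac1\theta\cdot a^2\le\theta\eta|x_i|^2.
\end{equation}

Altogether, for every choice of signs and every $y\in\mathcal T$,
\[
 \exp\Big(\theta\sum_i(\sigma_i-\eta)|x_i|^2\Big)\le\gamma^{-15L}\sum_{j\ge1}p_jW_j.
\]
The right side is independent of $y$, and taking its expectation proves \eqref{eq:signs}.
\end{proof}

\subsection{From signs to selectors}

Let $H$ satisfy \eqref{eq:matrix}, and let $\delta_1,\ldots,\delta_n$ be independent Bernoulli variables with mean $\frac mn$. For $y\in\mathcal T$, the sampled energy and its mean are
\begin{equation}\label{eq:sampled-energy}
 X_y:=\sum_{i=1}^n\delta_i|(Hy)_i|^2,\qquad\mu:=\mathbb EX_y=m\|y\|_2^2=\frac mr.
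\end{equation}
We measure the upper and lower deviations by
\begin{equation}\label{eq:deviation}
 \Delta_\kappa:=\sup_{y\in\mathcal T}\big[\kappa(X_y-\mu)-\eta(X_y+\mu)\big],\qquad\kappa=\pm1.
\end{equation}

\begin{lemma}[Symmetrization]\label{lem:selectors}
For $\kappa=\pm1$, one has $\mathbb Ee^{\theta\Delta_\kappa}\le\gamma^{-15L}e^{26\gamma m}$.
\end{lemma}

\begin{proof}
Let $X_y'$ be the energy formed from an independent copy $(\delta_i')$ of the selectors. Since $\mu=\mathbb EX_y'$, Jensen's inequality in the copy gives
\begin{equation}\label{eq:jensen}
 \mathbb Ee^{\theta\Delta_\kappa}\le\mathbb E\sup_{y\in\mathcal T}\exp\Big(\theta\big[\kappa(X_y-X_y')-\eta(X_y+X_y')\big]\Big).
\end{equation}
Conditionally on $A:=\{i:\delta_i\ne\delta_i'\}$, the variables $\sigma_i:=\kappa(\delta_i-\delta_i')$, $i\in A$, are independent uniform signs. The bracket in \eqref{eq:jensen} is at most $\sum_{i\in A}(\sigma_i-\eta)|(Hy)_i|^2$. We apply \eqref{eq:signs} to $B=H_A$, the case $A=\emptyset$ being trivial. Each row belongs to $A$ independently with probability at most $\frac{2m}{n}$, so
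\[
 \mathbb Ee^{\theta\Delta_\kappa}\le\gamma^{-15L}\,\mathbb E(1+13\gamma)^{|A|}\le\gamma^{-15L}\Big(1+\frac{26\gamma m}{n}\Big)^n\le\gamma^{-15L}e^{26\gamma m}.\qedhere
\]
\end{proof}

\section{Proof of the sampling theorems}
\label{sec:proof}

It remains to choose the parameters and apply Markov's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take
\[
 \eta:=\frac\varepsilon6,\qquad\theta:=\frac{c\,\varepsilon}{\log\frac2\varepsilon},\qquad\gamma:=\frac{\theta\varepsilon}{104r},
\]
where $0<c<1$. Since $\theta\log\frac1\theta\le c\big(2+\log\frac1c\big)\varepsilon$, a small absolute choice of $c$ ensures \eqref{eq:parameters}. With this choice, $\log\frac1\gamma\lesssim\log\frac{2r}{\varepsilon}$.

Consider first the Bernoulli sample $S=\{i:\delta_i=1\}$. If \eqref{eq:energy} fails for some admissible vector, then $|X_y-\mu|>\varepsilon\mu$ for some $y\in\mathcal T$. Because $X_y+\mu\le|X_y-\mu|+2\mu$, this forces
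\[
 \max_{\kappa=\pm1}\Delta_\kappa\ge(1-\eta)\varepsilon\mu-2\eta\mu\ge\frac{\varepsilon\mu}{2}.
\]
Since $26\gamma m=\frac14\theta\varepsilon\mu$, Markov's inequality and Lemma~\ref{lem:selectors} bound the probability of failure by
\begin{equation}\label{eq:failure}
 2\exp\Big(15L\log\frac1\gamma-\frac{\theta\varepsilon\mu}{4}\Big)
 \le2\exp\Big(CL\log\frac{2r}{\varepsilon}-\frac{c\,\varepsilon^2m}{4r\log\frac2\varepsilon}\Big).
\end{equation}
Both $L$ and $\log\frac{2r}{\varepsilon}$ are at least one, and their sum exceeds $\log n$, so $\log n\le2L\log\frac{2r}{\varepsilon}$. If the constant in \eqref{eq:count} is large enough, \eqref{eq:failure} is therefore at most $2n^{-A_0-3}\le n^{-A_0}$.

For integer $m$, the Bernoulli sample conditioned on $|S|=m$ is a uniform $m$-element set. The binomial law with parameters $n$ and $\frac mn$ has its mode at $m$, so $\mathbb P(|S|=m)\ge\frac1{n+1}$. The conditional probability of failure is thus at most $2(n+1)n^{-A_0-3}\le n^{-A_0}$.

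Finally, Cauchy--Schwarz gives $\|y\|_1\le\sqrt r\|y\|_2$ for every $r$-sparse $y$, which yields the restricted isometry assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Since $\log\frac{2r}{\varepsilon}\le C_\varepsilon\log(2r)$, condition \eqref{eq:fixed-count} with a suitable constant implies \eqref{eq:count}. Apply Theorem~\ref{thm:main} to $H=\big(e^{\frac{2\pi\mathrm ix\xi}{n}}\big)_{x,\xi\in\mathbb Z_n}$ and $y=\widehat f$. Then $Hy=\sqrt nf$ and $\|y\|_2=\|f\|_2$, so \eqref{eq:energy} is exactly \eqref{eq:fourier-energy}.
\end{proof}

\section{Complements}
\label{sec:complements}

Both theorems are now proved. Orthogonality was used only to compute the mean in \eqref{eq:sampled-energy}, so the same argument covers independent draws from a bounded orthonormal system. This includes sampling rows with replacement.

\begin{proposition}[Bounded orthonormal systems]\label{prop:bos}
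Let $\phi_1,\ldots,\phi_n$ be orthonormal on a probability space, with $|\phi_k|\le K$, and let $\tau_1,\ldots,\tau_m$ be independent random points of that space. If $0<\varepsilon<\frac14$, $A_0>0$, and
\[
 m\ge C_{A_0}\,\varepsilon^{-2}\log\frac2\varepsilon\cdot K^2rL_{n,r}\log\frac{2Kr}{\varepsilon},
\]
then the conclusion of Theorem~\ref{thm:main} holds with the matrix $(\phi_k(\tau_i))_{i,k}$ in place of $H_S$.
\end{proposition}

\begin{proof}
Note that $K\ge1$. Put $B_{ik}:=K^{-1}\phi_k(\tau_i)$ and $X_y:=\|By\|_2^2$, which has mean $\mu:=\frac{m}{K^2r}$ for $y\in\mathcal T$. Define $\Delta_\kappa$ by \eqref{eq:deviation}, keep $\eta$ and $\theta$ from \S\ref{sec:proof}, and take $\gamma:=\frac{\theta\varepsilon}{104K^2r}$.

Let $B'$ be an independent copy of $B$. Exchanging corresponding rows of $B$ and $B'$ preserves their joint law. Hence, as a process in $y$, the bracket in \eqref{eq:jensen} has the same law as
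\[
 \sum_i(\sigma_i-\eta)|(By)_i|^2+\sum_i(-\sigma_i-\eta)|(B'y)_i|^2,
\]
where the $\sigma_i$ are uniform signs, independent of each other and of $B,B'$. Use \eqref{eq:jensen} with $\frac\theta2$ in place of $\theta$, separate the two sums by Cauchy--Schwarz, and apply \eqref{eq:signs} conditionally on the matrices. This gives $\mathbb Ee^{\frac\theta2\Delta_\kappa}\le\gamma^{-15L}e^{13\gamma m}$. As $13\gamma m=\frac18\theta\varepsilon\mu$, the probability that $\max_\kappa\Delta_\kappa\ge\frac12\varepsilon\mu$ is at most $2\exp\big(15L\log\frac1\gamma-\frac18\theta\varepsilon\mu\big)$. Since $\log\frac1\gamma\lesssim\log\frac{2Kr}{\varepsilon}$, we conclude as after \eqref{eq:failure}.
\end{proof}

\end{document}
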